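\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathcal{D}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{\sl Super-Poincar\'e and Nash-type inequalities under subordination:
a proof with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gentil and Maheux showed that a super-Poincar\'e inequality passes from a
symmetric generator $-A$ to $-g(A)$ for every Bernstein function $g$. We give
a short proof of their theorem, with the same rate function. The inequality
for $g(A)$ at $f$ follows from the inequality for $A$ at a single function
$e^{-tA}f$, through an elementary inequality between real numbers. The argument
covers every increasing concave $g$ with log-convex derivative. It also yields
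their Nash-type theorem, with fewer assumptions and a better bound.
\end{abstract}

\noindent
{\bf Key words:} Super-Poincar\'e inequality, Nash-type inequality, Bernstein
function, Log-convexity, Spectral theorem.

\smallskip
\noindent
{\bf AMS 2020:} 39B62, 47D06, 47A60, 26A51.

\section{Introduction and main results}\label{intro}

Fix a $\sigma$-finite measure space $(X,\mu)$ and a non-negative self-adjoint
operator $A$ on $L^2(\mu)$, with domain $\Dom(A)$ and spectral resolution
$(E_x)_{x\geq0}$. Functions of $A$ are defined by the spectral theorem. Our
standing assumption on the semigroup $T_t=e^{-tA}$ is
\begin{equation}\label{contr}
\|T_tf\|_1\leq\|f\|_1,\qquad t\geq0,\quad f\in L^1(\mu)\cap L^2(\mu).
\end{equation}

Two inequalities will be considered, both for $f\in\Dom(A)\cap L^1(\mu)$. The
first is the {\it super-Poincar\'e inequality} with rate function
$\beta:(0,\infty)\to(0,\infty)$,
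\begin{equation}\label{sp}
\|f\|_2^2\leq r\,(Af,f)+\beta(r)\,\|f\|_1^2,\qquad r>0.
\end{equation}
The second is the {\it Nash-type inequality} with non-decreasing rate function
$D:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{nash}
\|f\|_2^2\,D(\|f\|_2^2)\leq(Af,f),\qquad\|f\|_1\leq1.
\end{equation}

A smooth function $h$ on $(0,\infty)$ is {\it completely monotone} if
$(-1)^nh^{(n)}\geq0$ for all $n\geq0$. A {\it Bernstein function} is a positive
function $g$ on $(0,\infty)$ with completely monotone derivative; we put
$g(0)=g(0^+)$. The semigroups $e^{-tg(A)}$ are those subordinated to $(T_t)$ in
Bochner's sense.

We need very little of this structure. Call a continuous function
$g:[0,\infty)\to[0,\infty)$ {\it admissible} if it is differentiable on
$(0,\infty)$ and
\[
g'\ \text{is positive, non-increasing and log-convex.}
\]
{\it Every non-constant Bernstein function is admissible}, because a non-zero
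completely monotone function $h$ is positive and log-convex. This is a textbook
fact: by Bernstein's theorem \cite[Theorem 1.4]{ssv},
$h(x)=\int_{[0,\infty)}e^{-sx}\,dm(s)$ for a positive measure $m\neq0$, and the
Cauchy--Schwarz inequality gives $h'^2\leq hh''$. It can also be checked by
calculus alone, see Section \ref{appendix}.

For Bernstein functions, the following statement is the main theorem of Gentil
and Maheux \cite[Theorem 1.1]{gm}. (Their statement is void for constant $g$,
the range of $r$ being empty.) We use the conventions $1/0=\infty$ and
$1/\infty=0$.

\begin{thm}\label{main1}
Let $g$ be admissible, for instance a non-constant Bernstein function. If $A$
satisfies \eqref{sp}, then for all $f\in\Dom(g(A))\cap L^1(\mu)$,
\begin{equation}\label{spg}
\|f\|_2^2\leq r\,(g(A)f,f)+\beta\Big(\frac1{g^{-1}(1/r)}\Big)\|f\|_1^2,
\qquad\frac1{g(\infty)}<r<\frac1{g(0)}.
\end{equation}
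\end{thm}

The same method treats Nash-type inequalities.

\begin{thm}\label{main2}
Let $g$ be admissible and let $A$ satisfy \eqref{nash}. Suppose that
$\beta(r):=\sup_{z>0}\,(z-rzD(z))$ is finite for all $r>0$, and put
\[
D_{g,\beta}(x)=\sup_{\lambda>0}\,g(\lambda)
\Big(1-\frac{\beta(1/\lambda)}x\Big),\qquad x>0.
\]
Let $f\in\Dom(g(A))$ with $0<\|f\|_1\leq1$.
\begin{enumerate}
\item We have $\|f\|_2^2\,D_{g,\beta}(\|f\|_2^2)\leq(g(A)f,f)$.
\item If $g(0)=0$, then for all $x>0$,
\[
\sup_{\rho>1}\,(1-\rho^{-1})\,g\big(D(\rho^{-1}x)\big)
\leq D_{g,\beta}(x)\leq g(D(x)).
\]
\item For all $\rho>1$,
\[
(1-\rho^{-1})\,\|f\|_2^2\;
g\bigg(\frac{D(\rho^{-1}\|f\|_2^2)}{1-\rho^{-1}}\bigg)\leq(g(A)f,f).
\]
\end{enumerate}
\end{thm}

After the substitution $r=1/g(\lambda)$, parts (i) and (ii) give all of
\cite[Theorem 1.2]{gm}. There (ii) is stated only when $g$ is bijective and
$\beta$ is a decreasing differentiable bijection. Part (iii) improves the bound
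obtained from (i) and (ii) by the factor $(1-\rho^{-1})^{-1}$ inside $g$.

\medskip
Fractional powers were studied by Bendikov and Maheux \cite{bm} and by
F.-Y.~Wang (see the account in \cite{gm}). For general Bernstein functions we
know of two earlier proofs. Gentil and Maheux integrate a differential
inequality to obtain Wang's decay estimate for $\|T_tf\|_2^2$ \cite{w}. They
extend it by density, average it against the convolution semigroup associated
with $g$, and differentiate the result at time zero. Schilling and J.~Wang
\cite{sw} integrate a nonlinear differential inequality and insert the result in
Phillips' formula, which expresses $g(A)$ through the L\'evy measure of $g$.
They obtain \eqref{spg} with the larger rate $4\beta\big(1/(2g^{-1}(2/r))\big)$,
and (iii) with an extra factor $\rho^{-1}$ inside $g$. Their method also applies
to non-symmetric semigroups, which we do not treat. One can shorten both proofs
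by inserting Wang's estimate directly in Phillips' formula. This still requires
a decay estimate for all times, followed by an integral representation of
$g(A)$.

The proof below has neither step. It consists of one scalar inequality, the
spectral theorem, and one application of the hypothesis. It uses no differential
inequality, no approximation of $f$, no subordinator and no L\'evy measure. The
last two need not even exist for admissible $g$.

Two ideas are borrowed. Applying the hypothesis to $T_tf$ and using \eqref{contr}
goes back to Nash \cite{n}, and is done along the whole orbit in
\cite{w,gm,sw}. Scalar convexity inequalities are integrated against the
spectral measure in \cite[Proposition 2.3]{bm} and \cite[Section 5]{gm}, to treat
{\it convex} functions of $A$. To our knowledge, the new point is that for the
concave functions considered here one well-chosen time $t$ suffices, with no loss
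in the rate.

\medskip
Section \ref{proofs} contains the proofs. Section \ref{examples} gives examples
and shows that concavity alone would not suffice. The appendix, Section
\ref{appendix}, is only for readers who wish to avoid Bernstein's theorem.

\section{Proof of the main theorems}\label{proofs}

\subsection{A scalar inequality}

\begin{lem}\label{key}
Let $g$ be admissible and $\lambda>0$. There is $t\geq0$ such that
\begin{equation}\label{scalar}
g(\lambda)-g(x)\leq\big(g(\lambda)-g(0)\big)
\Big(1-\frac x\lambda\Big)e^{-2tx},\qquad x\geq0.
\end{equation}
\end{lem}

\begin{proof}
Write $g(\lambda)-g(x)=(\lambda-x)\,q(x)$, where
\[
q(x)=\int_0^1g'\big(\theta\lambda+(1-\theta)x\big)\,d\theta .
\]
Since $0<q(\lambda)\leq q(0)=(g(\lambda)-g(0))/\lambda$, we can choose $t\geq0$
with $e^{2t\lambda}q(\lambda)=q(0)$. The function $e^{2tx}q(x)$ is convex on
$[0,\infty)$, being an average of log-convex, hence convex, functions of $x$. It
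equals $q(0)$ at $0$ and at $\lambda$. So it is at most $q(0)$ for
$x\leq\lambda$, and at least $q(0)$ for $x\geq\lambda$. In both cases,
multiplication by $(\lambda-x)e^{-2tx}$ gives \eqref{scalar}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $\lambda>0$ and take $t$ from Lemma \ref{key}. For
$f\in\Dom(g(A))\cap L^1(\mu)$, put $u=T_tf$. Then $u\in\Dom(A)$: if $t>0$,
because $xe^{-tx}$ is bounded; if $t=0$, because \eqref{scalar} then gives
$g(x)\geq q(0)x$. Integrating \eqref{scalar} against $d(E_xf,f)$, we get
\begin{equation}\label{one}
g(\lambda)\|f\|_2^2-(g(A)f,f)\leq
\big(g(\lambda)-g(0)\big)\Big(\|u\|_2^2-\frac1\lambda(Au,u)\Big).
\end{equation}
By \eqref{sp} applied to $u$ and by \eqref{contr}, the right-hand side is at most
$g(\lambda)\,\beta(1/\lambda)\,\|f\|_1^2$. Divide by $g(\lambda)$ and take
$\lambda=g^{-1}(1/r)$ to obtain \eqref{spg}.\qed

\medskip
The $L^1$-norm entered only through \eqref{contr}. So, as in \cite{gm}, it may be
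replaced by any functional $\Phi\geq0$ with $\Phi(T_tf)\leq\Phi(f)$, on any
Hilbert space.

\subsection{Proof of Theorem \ref{main2}}

Letting $z\to0$ in the definition of $\beta$ shows that $\beta\geq0$. Inequality
\eqref{one} was derived without \eqref{sp}, and $u$ satisfies $\|u\|_1\leq1$ and
$\|u\|_2\leq\|f\|_2$. Applying \eqref{nash} to $u$, we find for every
$\lambda>0$
\begin{equation}\label{two}
(g(A)f,f)\geq g(\lambda)\big(\|f\|_2^2-S_\lambda\big),\qquad
S_\lambda:=\sup_{0\leq z\leq\|f\|_2^2}z\Big(1-\frac{D(z)}\lambda\Big)\geq0.
\end{equation}

\noindent{\it Proof of (i).} Use $S_\lambda\leq\beta(1/\lambda)$ in \eqref{two}
and take the supremum over $\lambda$.

\medskip
\noindent{\it Proof of (ii).} Since
$\beta(1/\lambda)\geq\max\{0,\,x-xD(x)/\lambda\}$,
\[
g(\lambda)\Big(1-\frac{\beta(1/\lambda)}x\Big)
\leq g(\lambda)\min\Big\{1,\frac{D(x)}\lambda\Big\}\leq g(D(x)).
\]
The last step uses the monotonicity of $g$ if $\lambda\leq D(x)$, and its
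concavity otherwise. This is the upper bound.

For the lower bound, let $y=x/\rho$. If $D(y)>0$, take $\lambda=D(y)$. Then
$z(1-D(z)/\lambda)$ is at most $y$ for $z\leq y$, and at most $0$ for $z\geq y$.
Hence $\beta(1/\lambda)\leq y$ and $D_{g,\beta}(x)\geq(1-\rho^{-1})\,g(D(y))$. If
$D(y)=0$, we only need $D_{g,\beta}(x)\geq0$. This follows on letting
$\lambda\to0$, since $g(0)=0$ and $\beta(1/\lambda)\leq\beta(1)$ for
$\lambda\leq1$.

\medskip
\noindent{\it Proof of (iii).} Let $y=\|f\|_2^2/\rho$ and
$\lambda=D(y)/(1-\rho^{-1})$. If $\lambda=0$, the claim follows from
$g\geq g(0)$. Otherwise $z(1-D(z)/\lambda)$ is at most $y$ for $z\leq y$, and at
most $z/\rho\leq y$ for $y\leq z\leq\|f\|_2^2$. So $S_\lambda\leq y$, and
\eqref{two} gives the claim.\qed

\section{Examples}\label{examples}

\subsection{Some admissible functions}

The time chosen in Lemma \ref{key} depends neither on $A$ nor on $f$:
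\[
t=\frac1{2\lambda}\log\frac{g(\lambda)-g(0)}{\lambda\,g'(\lambda)}.
\]
\begin{enumerate}
\item {\it Fractional powers.} For $g(x)=x^\alpha$ with $0<\alpha<1$, we have
$e^{-2t\lambda}=\alpha$. With $s=x/\lambda$, the whole proof rests on
\[
1-s^\alpha\leq(1-s)\,\alpha^s,\qquad s\geq0.
\]
The rate function of $A^\alpha$ is $\beta(r^{1/\alpha})$.
\item {\it The logarithm.} For $g(x)=\log(1+x)$, we have
$e^{2t\lambda}=(1+\lambda^{-1})\log(1+\lambda)$. The rate function is
$\beta\big(1/(e^{1/r}-1)\big)$.
\item {\it Beyond subordination.} Let $g(0)=0$ and
$g'(x)=\max\{x^{\alpha-1},x^{\gamma-1}\}$, where $0<\alpha<\gamma\leq1$. Then $g$
is admissible, since a maximum of log-convex functions is log-convex. It is not
twice differentiable at $1$, so it is not a Bernstein function.
\end{enumerate}

\subsection{Concavity is not enough}

Theorem \ref{main1} does not extend to all increasing concave functions. Take
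$A=-d^2/dx^2$ on $L^2(\R)$. In dimension one, the sharp Nash inequality \cite{cl}
reads
\[
\|f\|_2^6\leq\frac{27}{16\pi^2}\,\|f'\|_2^2\,\|f\|_1^4 .
\]
It gives \eqref{sp} with
$\beta(r)=\sup_{z>0}\,(z-16\pi^2rz^3/27)=1/(2\pi\sqrt r)$.

For $0<\varepsilon<1$, the function
$g_\varepsilon(x)=\min\{x,\,1+\varepsilon(x-1)\}$ is a concave increasing
bijection of $[0,\infty)$ which fixes $1$. Suppose that \eqref{spg} held at $r=1$
for every $g_\varepsilon$. Apply it to the centred Gaussian density of variance
$v$, use Plancherel's formula, and let $\varepsilon\to0$. This gives
\[
\frac1{2\pi}\int_{-1}^1(1-\xi^2)\,e^{-v\xi^2}\,d\xi\leq\frac1{2\pi}.
\]
As $v\to0$ we reach the contradiction $4/3\leq1$.

\section{Appendix on log-convexity}\label{appendix}

Bernstein's theorem was quoted only to justify the following classical fact. We
include a direct proof, in the spirit of the known inequalities for multiply
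monotone functions, and claim no novelty for it. With this proof, Theorems
\ref{main1} and \ref{main2} rest on calculus and the spectral theorem alone.

\begin{lem}
A completely monotone function $h\not\equiv0$ is positive and log-convex.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the class of smooth $h$ on $(0,\infty)$ with
$(-1)^nh^{(n)}>0$ for all $n\geq0$. Let $\kappa$ be the infimum of $hh''/h'^2$
over all $h\in\mathcal C$ and all points. Since $e^{-x}\in\mathcal C$, we have
$0\leq\kappa\leq1$.

For $h\in\mathcal C$, put $w=h'^2/h''$. As $-h'\in\mathcal C$,
\[
w'=h'\Big(2-\frac{h'h'''}{h''^2}\Big)\geq(2-\kappa)\,h',
\]
so $(2-\kappa)h-w$ is non-increasing. Moreover $\liminf_{x\to\infty}w(x)=0$.
Otherwise $(-1/h')'=1/w$ would be bounded near infinity, so that $-h'(x)\geq c/x$
there for some $c>0$, contradicting $h>0$. It follows that $(2-\kappa)h-w\geq0$
everywhere, that is, $hh''/h'^2\geq1/(2-\kappa)$. Taking the infimum gives
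$\kappa(2-\kappa)\geq1$, hence $\kappa=1$. So every $h\in\mathcal C$ is
log-convex.

For a general completely monotone $h$, apply this to
$h+\varepsilon e^{-x}\in\mathcal C$ and let $\varepsilon\to0$. We obtain
\[
h\big(\theta x+(1-\theta)y\big)\leq h(x)^\theta\,h(y)^{1-\theta},
\qquad x,y>0,\quad0<\theta<1.
\]
This also shows that if $h$ vanishes at one point, it vanishes everywhere.
\end{proof}

\end{document}
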